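\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\bP}{\mathbf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\tw}{\widetilde w}
\newcommand{\ddt}{\frac{d}{dt}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[One-species non-cutoff VMB system]{A short proof of global existence and the diffusive limit for the one-species non-cutoff Vlasov--Maxwell--Boltzmann system}
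\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Xu and Zhou recently proved that the one-species Vlasov--Maxwell--Boltzmann system with non-cutoff soft potentials has small global solutions, with bounds and decay rates independent of the Knudsen number, and that these solutions converge to the incompressible Navier--Stokes--Fourier--Maxwell system. We give a simpler proof of both theorems, with the same hypotheses and conclusions. The Gaussian-weighted collision estimates are read off from an exact symmetry. All unweighted estimates come from one inequality at each spatial frequency. Boundedness and decay are contained in a single quadratic Lyapunov functional, so a Galerkin scheme gives global solutions directly. The limit follows from one $L^2$ estimate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem}
In the diffusive scaling, electrons moving in a uniform ionic background are described by the Vlasov--Maxwell--Boltzmann (VMB) system
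\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\e\partial_tF+v\cdot\nabla_xF+\e(\e E+v\times B)\cdot\nabla_vF=\e^{-1}Q(F,F),\\
&\partial_tE-\nabla_x\times B=-\e^{-1}\textstyle\int vF\,dv,\qquad \partial_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=\textstyle\int F\,dv-1,\qquad\nabla_x\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$ and $\e\in(0,1]$. The collision operator is
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}|v-v_*|^\gamma b(\cos\varphi)\big[F(v_*')G(v')-F(v_*)G(v)\big]\,dv_*d\sigma,
\]
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$ and $\varphi$ is the angle between $\sigma$ and $v-v_*$. We assume that $b$ vanishes for $\varphi>\pi/2$, that $\sin\varphi\,b(\cos\varphi)\approx\varphi^{-1-2s}$ otherwise, and that
\begin{equation}\label{range}
0<s<1,\qquad\gamma>-3,\qquad a:=-(\gamma+2s)\in(0,\tfrac32).
\end{equation}

With angular cutoff, small solutions of \eqref{VMB} were obtained by Duan \cite{Duan} and Lei--Zhao \cite{LZ}, and the diffusive limit for hard potentials by Wu--Zhou--Gong--Xu \cite{WZGX}. For two species, the theory began with Guo \cite{Guo03}. It was extended to non-cutoff kernels in \cite{DLYZ,FLLZ,XZGW}, on the basis of the collision estimates of Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY} and Gressman--Strain \cite{GS}.

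The one-species non-cutoff problem is harder because the fields decay more slowly. It was solved in the range \eqref{range} by Liu--Xu--Zhou \cite{LXZ}, using a time-dependent Gaussian weight, and theirs is the only proof we know. Our aim is to simplify it. No result of \cite{LXZ} is assumed. The collision estimates that we quote involve polynomial weights only and are listed in Appendix \ref{app}.

\subsection{Reformulation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\e\mu^{1/2}f$. Put
\[
\Gamma(f,g)=\mu^{-1/2}Q(\mu^{1/2}f,\mu^{1/2}g),\qquad Lg=-\Gamma(\mu^{1/2},g)-\Gamma(g,\mu^{1/2}).
\]
With $\bP$ the orthogonal projection onto $\ker L$, write
\[
\bP f=\big\{\rho+u\cdot v+\tfrac12\theta(|v|^2-3)\big\}\mu^{1/2},\qquad h=\bP^\perp f=f-\bP f.
\]
We differentiate in velocity by means of $\sD=\mu^{-1/2}\nabla_v\mu^{1/2}=\nabla_v-v/2$, and set
\[
K=\e E+v\times B,\qquad Z=K\cdot\sD f.
\]
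The system for $U=(f,E,B)$ is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tf+\e^{-1}v\cdot\nabla_xf+Z+\e^{-2}Lf=E\cdot v\mu^{1/2}+\e^{-1}\Gamma(f,f),\\
&\partial_tE-\nabla_x\times B=-u,\qquad\partial_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=\e\rho,\qquad\nabla_x\cdot B=0.
\end{aligned}\right.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\{\phi\mu^{1/2}:\phi\text{ a polynomial of degree}\le3\}$. Integration by parts in $v$ shows that $\Pi Z$ is a bilinear function of $(E,B)$ and $\Pi f$, and that
\begin{equation}\label{PZ}
\bP Z=-\big\{(\e\rho E+u\times B)\cdot v+\tfrac\e3E\cdot u\,(|v|^2-3)\big\}\mu^{1/2}.
\end{equation}

\subsection{Notations}
Unless indicated otherwise, constants are independent of $\e$ and $t$. Single bars and $\langle\cdot,\cdot\rangle$ refer to the variable $v$. Double bars and $(\cdot,\cdot)$ include integration in $x$, so $\|g\|_X=\|g\|_{L^2_xX}$ for a velocity space $X$, and $\|\cdot\|$ is the $L^2$ norm. In $\|\cdot\|_{H^N}$, $\nabla$ and $\partial^\alpha$, only $x$-derivatives occur. A hat denotes the Fourier transform in $x$, with dual variable $k$, and $\Lambda=|\nabla|$. The Leray projection is $\mathcal P$.

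We write $\jv=(1+|v|^2)^{1/2}$, $|g|_{H^r_\ell}=|\jv^\ell g|_{H^r}$ and $L^2_\ell=H^0_\ell$. The space $D$ is the completion of the Schwartz class $\mathcal S$ for the norm
\[
|g|_D^2=\iiint|v-v_*|^\gamma b\,\Big\{\mu(v_*)\big(g(v')-g(v)\big)^2+g(v_*)^2\big(\mu^{1/2}(v')-\mu^{1/2}(v)\big)^2\Big\}dv\,dv_*d\sigma,
\]
and $D'$ is its dual for the $L^2$ pairing. Finally,
\[
\mathcal A=v\otimes v-\tfrac13|v|^2\mathbb I,\qquad\mathcal B=\tfrac12v(|v|^2-5).
\]

\subsection{Main Results}
Let $s_0=\min\{s,\frac12\}$ and $m=1+\frac{1+2a}{2s_0}$, so that $m\ge2+2a$. Fix an integer $N_0\ge5$ and
\begin{equation}\label{par}
\begin{gathered}
N=N_0+2,\qquad l\ge mN,\qquad\max\Big\{1,\frac{2+5a}{4+2a}\Big\}<\varrho<\frac32,\\
0<\vartheta\le\frac{(3+2\varrho)(2+a)}{8(1+a)}-1,\qquad0<\e_0\le\varrho+\frac12-2\vartheta.
\end{gathered}
\end{equation}
Then fix $q>0$ small enough. For $|\alpha|+|\beta|\le N$ define
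\[
\lambda=q(1+t)^{-\vartheta},\quad W=e^{\lambda\jv^2},\quad\ell_\ab=l-(m-a)|\alpha|-m|\beta|,\quad w_\ab=\jv^{\ell_\ab}W.
\]
With $\tau=(1+t)^{-(1+\e_0)/4}$, let $\tw_\ab=\tau w_\ab$ if $|\alpha|+|\beta|=N$, and $\tw_\ab=w_\ab$ otherwise. Set
\[
(g_\ab,\e_\alpha)=(\partial^\alpha\partial_v^\beta h,\ \e^2)\ \text{ if }|\alpha|<N,\qquad(g_{\alpha0},\e_\alpha)=(\sqrt\e\,\partial^\alpha f,\ \e)\ \text{ if }|\alpha|=N,
\]
\[
d_\ab=\frac1{\e_\alpha}\|\tw_\ab\partial^\alpha\partial_v^\beta h\|_D^2+\frac{\|\jv\tw_\ab g_\ab\|^2}{(1+t)^{1+\vartheta}}+\mathbf 1_{|\alpha|+|\beta|=N}\frac{\|\tw_\ab g_\ab\|^2}{1+t}.
\]
The energy is $\cE=\cE_0+\cE_w$ and the dissipation is $\cD=\cD_0+\cD_w$, where
\begin{align*}
\cE_0={}&\|U\|_{H^N}^2+\|\Lambda^{-\varrho}U\|^2,\qquad\cE_w=\sum\|\tw_\ab g_\ab\|^2,\qquad\cD_w=\sum d_\ab,\\
\cD_0={}&\e^{-2}\big(\|h\|_{H^N_xD}^2+\|\Lambda^{-\varrho}h\|_D^2\big)+\|\Lambda^{1-\varrho}(\bP f,E)\|^2+\|\Lambda^{2-\varrho}B\|^2\\
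&+\|\bP f\|_{H^N}^2+\|E\|_{H^{N-1}}^2+\|\nabla B\|_{H^{N-2}}^2.
\end{align*}

\begin{theorem}\label{T1}
Assume \eqref{range} and \eqref{par}. There are $\delta_1,C>0$, independent of $\e\in(0,1]$, with the following property. Suppose that the initial data satisfy the two divergence constraints, $F(0)\ge0$ and $\cE(0)\le\delta_1^2$. Then \eqref{sys} has a global solution, unique among solutions with $\cE$ locally bounded in time. For all $t\ge0$ we have $F(t)\ge0$ and
\begin{gather}
\cE(t)+\int_0^t\cD\le C\cE(0),\label{bound}\\
\sum_{j\le|\alpha|\le N_0}\|\partial^\alpha U(t)\|^2\le C\cE(0)(1+t)^{-\frac{j+\varrho}2},\qquad j=0,1,2.\label{decay}
\end{gather}
\end{theorem}

Let $\widehat{\mathcal A},\widehat{\mathcal B}\in\bP^\perp D$ solve $L\widehat{\mathcal A}=\mathcal A\mu^{1/2}$ and $L\widehat{\mathcal B}=\mathcal B\mu^{1/2}$. They exist by \eqref{A2} and the Lax--Milgram lemma. Put
\[
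\nu=\tfrac1{10}\sum\langle\widehat{\mathcal A}_{ij},\mathcal A_{ij}\mu^{1/2}\rangle,\qquad\kappa=\tfrac2{15}\sum\langle\widehat{\mathcal B}_i,\mathcal B_i\mu^{1/2}\rangle.
\]
The incompressible Navier--Stokes--Fourier--Maxwell (NSFM) system is
\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\pi=E+u\times B,&&\nabla\cdot u=0,\\
&\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,&&\rho+\theta=0,\\
&\partial_tE-\nabla\times B=-u,\quad\partial_tB+\nabla\times E=0,&&\nabla\cdot E=\nabla\cdot B=0.
\end{aligned}\right.
\end{equation}
We identify $(\rho,u,\theta)$ with $f=\{\rho+u\cdot v+\frac12\theta(|v|^2-3)\}\mu^{1/2}$.

\begin{theorem}\label{T2}
Let $U^\e$ be solutions given by Theorem \ref{T1}. Suppose that, as $\e\to0$, $U^\e(0)$ converges in $H^N$ to $(f_0,E_0,B_0)$, where $f_0=\bP f_0$ and the constraints in \eqref{NSFM} hold. Then \eqref{NSFM} has a unique solution $U\in C([0,\infty);H^{N-1})\cap L^\infty(\R^+;H^N)$ with these data. Moreover, $U^\e\to U$ weakly-$*$ in $L^\infty(\R^+;H^N)$, and
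\[
\sup_{t\ge0}\|U^\e(t)-U(t)\|_{H^{N-1}}\to0.
\]
In particular, $(\mathcal Pu^\e,\frac35\theta^\e-\frac25\rho^\e)\to(u,\theta)$ and $(\rho^\e+\theta^\e,u^\e-\mathcal Pu^\e)\to0$ in $H^{N-1}$, uniformly in $t\ge0$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{LXZ}. The functionals $\cE$ and $\cD$ are equivalent to $\overline{\cE}_{N,l}$ and $\overline{\cD}_{N,l}$ there. Indeed, $\e\rho=\nabla\cdot E$, and since $\varrho>1$, interpolation shows that $\overline{\cD}_{N,l}$ controls $\|\bP f\|^2+\|E\|^2+\|\nabla B\|^2$.
\end{remark}

\subsection{Difficulties and Strategies}
The force term $Z$ costs a velocity derivative and a power of $v$, while collisions lose the weight $\jv^{-a}$. We take from \cite{LXZ} the weights that overcome this, the two interpolations \eqref{force} and \eqref{Eint}, and the idea of moving the Gaussian weight through the collision operator and rescaling $v$. Time-dependent Gaussian weights for non-cutoff kernels appear earlier in \cite{AMUXY10}. The simplifications are the following.

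\smallskip\noindent\textbf{1. Two exact identities.} Multiplication by $W$, followed by a dilation, preserves $\Gamma$ up to a constant, and $\sD$ obeys the Leibniz rule for $\Gamma$. Hence we need no auxiliary trilinear operator, no Fourier expansion of Gaussian profiles, and no comparison of the norms attached to different Maxwellians.

\smallskip\noindent\textbf{2. One inequality in frequency.} The macroscopic, $H^N$, negative Sobolev and decay estimates are all integrals of Lemma \ref{freq}. That lemma is a version, uniform in $\e$, of Duan's time-frequency inequality \cite{Duan}, with constants chosen as in Villani \cite{V}. Since $\cD_0$ controls $\|\bP f\|^2+\|E\|^2$, no cubic correction of the energy is needed.

\smallskip\noindent\textbf{3. One Lyapunov functional.} Only the case $j=2$ of \eqref{decay} needs a proof. We obtain it from the negative Sobolev norm, in the spirit of Guo--Wang \cite{GW} and of Schonbek's Fourier splitting \cite{S}, and we include it in the energy. The result is one quadratic form obeying one differential inequality. The Galerkin method of Kato--Lai \cite{KL} then gives global solutions without a local existence theorem.

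\smallskip\noindent\textbf{4. A direct comparison with the limit.} We estimate in $L^2$ the distance to a two-term Hilbert expansion, a classical device \cite{C,DEL,Guo06}. It replaces the compactness argument and the separate study of the acoustic and microscopic parts.

\smallskip
Section \ref{S2} contains the weighted estimates, and Section \ref{S3} builds the Lyapunov functional. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\section{Weighted Estimates for the Collision and Force Terms}\label{S2}

By Lemma \ref{mult}, multiplication by a bounded Lipschitz function of $v$ is bounded on $D$ and on $D'$. We use this without comment, in particular to lower weights.

\subsection{Weighted Estimates for $L$ and $\Gamma$}

\begin{lemma}\label{coll}
Let $w=\jv^\ell W$ with $0\le\ell\le l$. If $q$ is small enough, then
\begin{align}
|w\Gamma(f,g)|_{D'}&\lesssim\min\big\{|Wf|_{H^1}|wg|_D,\ |Wf|_D|wg|_{H^1}\big\},\label{tri}\\
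\langle Lg,w^2g\rangle&\ge c|wg|_D^2-C|g|_{L^2_{-3}}^2,\label{coer}\\
|\jv^{1+a-m}w\sD_ig|_{D'}&\lesssim|wg|_D+|\jv^{-m}w\sD_ig|_D.\label{force}
\end{align}
The bound \eqref{tri} also holds with $W$ replaced by $1$.
\end{lemma}

\begin{proof}
For $W=1$, \eqref{tri} follows from \eqref{A3} and \eqref{A1}. In general, let $r=\sqrt{1+4\lambda}$, $Sg(v)=g(rv)$ and $Tg=S^{-1}(Wg)$. Then $\mu^{1/2}g=e^{-\lambda}S(\mu^{1/2}Tg)$. Since $Q(SF,SG)=r^{-3-\gamma}SQ(F,G)$, we obtain
\begin{equation}\label{sym}
T\Gamma(f,g)=c_\lambda\Gamma(Tf,Tg),\qquad c_\lambda=e^{-\lambda}r^{-3-\gamma}.
\end{equation}
Moreover $wg=S(\chi\jv^\ell Tg)$, where $\chi=\langle v/r\rangle^\ell\jv^{-\ell}$ satisfies $|\chi-1|_{W^{1,\infty}}\lesssim q$. By Lemma \ref{mult}, $wg$ and $\jv^\ell Tg$ have comparable norms in each of $D$, $D'$ and $H^1$. So \eqref{sym} reduces \eqref{tri} to the case $W=1$.

Next put $G=Tg$ and $\phi=T\mu^{1/2}-\mu^{1/2}$, so that $|\jv^\ell\phi|_{H^1}\lesssim q$. By \eqref{sym},
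\[
c_\lambda^{-1}TLg=LG-\Gamma(\phi,G)-\Gamma(G,\phi).
\]
Using \eqref{tri} with $W=1$, we get
\[
r^3c_\lambda^{-1}\langle Lg,w^2g\rangle=c_\lambda^{-1}\langle TLg,\chi^2\jv^{2\ell}G\rangle=\langle LG,\jv^{2\ell}G\rangle+O(q)|\jv^\ell G|_D^2.
\]
Now \eqref{A4} gives \eqref{coer}.

For \eqref{force}, let $\Xi$ denote its right-hand side, and put $G=wg$ and $n=-a/2-s_0$. We have $w\sD_ig=\partial_{v_i}G-\psi G$, where $\psi/\jv$ is bounded and Lipschitz. As $m\ge2+2a$,
\[
|\jv^{1+a-m}\psi G|_{D'}\lesssim|G|_{L^2_{2+3a/2-m}}\le|G|_{L^2_{-a/2}}\lesssim\Xi.
\]
By \eqref{A6}, $\partial_{v_i}G$ is bounded by $C\Xi$ in both $H^{s_0-1}_n$ and $H^{s_0}_{n-m}$. By \eqref{A5}, it is so bounded in $H^{-s_0}_{n-(1-2s_0)m}$. The definition of $m$ says that $n-(1-2s_0)m=1+a-m-n$, and $H^{-s_0}_{-n}\subset D'$.
\end{proof}

Since $Q$ commutes with translations in $v$,
\begin{equation}\label{Leib}
\sD_i\Gamma(f,g)=\Gamma(\sD_if,g)+\Gamma(f,\sD_ig).
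\end{equation}
Write $\sD^\alpha_\beta=\partial^\alpha\sD^\beta$. \emph{From now on we replace $\partial_v^\beta$ by $\sD^\beta$ in $g_\ab$ and $d_\ab$.} This changes $\cE_w$ and $\cD_w$ by bounded factors only. Indeed, $\sD^\beta-\partial_v^\beta$ is a sum of derivatives of orders $\beta'<\beta$, of either kind, multiplied by polynomials $P$ of degree at most $|\beta-\beta'|$. The ratio $P\,w_\ab/w_{\alpha\beta'}$ and its gradient are $O(\jv^{1-m})$, and $1-m\le-a/2$.

\subsection{Estimates of the Nonlinear Terms}
Let $p=1+\varrho/2$ and $\cX=\sum_{2\le|\alpha|\le N_0}\|\partial^\alpha U\|^2$. Until the end of Section \ref{S3} we assume that
\begin{equation}\label{ap}
\cE+(1+t)^p\cX\le\delta^2,
\end{equation}
where $\delta\le1$ will be chosen small. Interpolation between $\Lambda^{-\varrho}U$ and $\nabla^2U$ gives
\begin{equation}\label{dec0}
\sum_{j\le|\alpha|\le N_0}\|\partial^\alpha U\|^2\lesssim\big(\cE+(1+t)^p\cX\big)(1+t)^{-\frac{j+\varrho}2},\qquad j=0,1,2.
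\end{equation}
Since $\|\phi\|_{L^\infty}^2\lesssim\|\nabla\phi\|\|\nabla^2\phi\|$, it follows that $\|(E,B)\|_{W^{1,\infty}}\lesssim\delta(1+t)^{-(3+2\varrho)/8}$. By \eqref{par}, therefore,
\begin{equation}\label{field}
\Big\{(1+t)^{(1+\vartheta)\frac{1+a}{2+a}}+(1+t)^{\vartheta/2}\tau^{-1}\Big\}\|(E,B)\|_{W^{1,\infty}}\lesssim\delta.
\end{equation}

The functional $\cD_0$ controls $\|\bP f\|_{H^N}^2$, and $\ell_\ab\ge m(N-|\alpha|-|\beta|)+a|\alpha|$. Hence, for $g\in\{f,h\}$,
\begin{align}
\|\tw_\ab\sD^\alpha_\beta g\|_D^2+\|g\|_{H^N_xD}^2&\lesssim\cD&&(|\alpha|+|\beta|\le N),\label{B1}\\
\|\jv^{2+a}\sD^\alpha_\beta g\|^2&\lesssim\min\{\cE,\cD\}&&(|\alpha|+|\beta|\le N-1),\label{B2}\\
\|\jv^\ell W\sD^\alpha_\beta g\|_{L^\infty_xH^1_v}^2&\lesssim\cE&&(|\alpha|+|\beta|\le N-4,\ \ell\le\ell_\ab-3m+2a).\label{B3}
\end{align}
The last bound spends two $x$-derivatives and one $v$-derivative.

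\begin{lemma}\label{nl}
For $|\alpha|+|\beta|\le N$ and $g\in\{f,h\}$,
\begin{align}
\|\tw_\ab\sD^\alpha_\beta\Gamma(f,f)\|_{D'}+\|\partial^\alpha\Gamma(f,f)\|_{D'}&\lesssim\delta\sqrt\cD,\label{nlG}\\
\|w_\ab[\sD^\alpha_\beta,K\cdot\sD]g\|_{D'}&\lesssim\delta\sqrt\cD.\label{nlK}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Leib}, for \eqref{nlG} it suffices to bound $\Gamma(\sD^{\alpha_1}_{\beta_1}f,\sD^{\alpha_2}_{\beta_2}f)$ with $\alpha_1+\alpha_2=\alpha$ and $\beta_1+\beta_2=\beta$. If the first factor has order at most $N-4$, use the first bound in \eqref{tri}, with \eqref{B3} for the first factor and \eqref{B1} for the second. Otherwise the first factor has order at least $4$, and the second has order at most $3\le N-4$. Then
\[
\ell_\ab\le\ell_{\alpha_2\beta_2}-4(m-a)\le\ell_{\alpha_2\beta_2}-3m+2a,
\]
and we use the second bound in \eqref{tri} with the roles exchanged. A factor $\tau$, if present, goes with the factor measured in $D$. The unweighted bound is proved in the same way.

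Each term of the commutator in \eqref{nlK} is a product of three factors: a derivative of $(E,B)$ of some order $j$, a polynomial in $v$ of degree at most one, and $\sD_i\sD^{\alpha'}_{\beta'}g$ with $|\alpha'|=|\alpha|-j$. Either $j\ge1$ and $\beta'=\beta$, or $|\beta'|=|\beta|-1$. Let $w$ be the weight with orders $(|\alpha|-1,|\beta|)$ in the first case and $(|\alpha|,|\beta|-1)$ in the second. In both cases $w_\ab\le\jv^{a-m}w$. So \eqref{force} bounds the weighted $D'$ norm of the term by
\[
C|\nabla^j(E,B)|\,\big(|w\sD^{\alpha'}_{\beta'}g|_D+|\jv^{-m}w\sD_i\sD^{\alpha'}_{\beta'}g|_D\big).
\]
Apart from the factor $\tau$, the weights here are at most those that \eqref{B1} attaches to these derivatives. If $j\ge3$, this remains true after two more $x$-derivatives. Derivatives of $g$ of order $N$ occur only when $j\le1$.

For $j\le1$ we thus get $\tau^{-1}\|(E,B)\|_{W^{1,\infty}}\sqrt\cD$, and \eqref{field} applies. For $2\le j\le N-2$ put the field in $L^\infty_x$, and for $j\ge N-1$ put $g$ in $L^\infty_x$. Both choices give $\sqrt{\cE\cD}$.
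\end{proof}

\section{A Priori Estimates}\label{S3}

In this section $U$ satisfies \eqref{ap} and the divergence constraints, and $Wf$ is smooth and rapidly decreasing in $v$. The symbol $\ddt$ means that we differentiate and substitute \eqref{sys} for $\partial_tU$. Each inequality is therefore a statement about one state $U$ at one time, and does not presuppose a solution.

\subsection{Macroscopic Estimate}
Set $z^2=z_0^2+\dots+z_4^2$, where
\[
z_0=\frac{|\hat h|_D}\e,\quad z_1=\frac{|k|}\jk|(\hat u,\hat\theta)|,\quad z_2=\frac{|k|}\jk|\hat\rho|,\quad z_3=\frac{|k|}{\jk^2}|\hat E|,\quad z_4=\frac{|k|^2}{\jk^3}|\hat B|.
\]

\begin{lemma}\label{freq}
For each $k$ there is a Hermitian form $e(k)\approx|\hat U(k)|^2$ such that
\begin{equation}\label{lyap}
\ddt e+cz^2\le-2\Re\langle\hat Z,\hat f\rangle+C\varsigma^2,\qquad\varsigma=|\widehat{\Gamma(f,f)}|_{D'}+|\Pi\hat Z|_{L^2}.
\end{equation}
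The constants do not depend on $k$.
\end{lemma}

\begin{proof}
We omit the hats. By \eqref{A2} and $\bP\Gamma(f,f)=0$,
\[
\ddt|U|^2+cz_0^2\le-2\Re\langle Z,f\rangle+C\varsigma z.
\]
Let $X=\bP^\perp(iv\cdot k\,\bP f)=i\{\mathcal A:(k\otimes u)+\mathcal B\cdot k\,\theta\}\mu^{1/2}$. Then
\[
|X|_{L^2}^2=|k|^2|u|^2+\tfrac13|k\cdot u|^2+\tfrac52|k|^2|\theta|^2.
\]
Applying $\Pi$ to the kinetic equation gives
\begin{align*}
\e\partial_t\rho&=-ik\cdot u,&\partial_tu&=-\e^{-1}ik(\rho+\theta)+E+O(|k|z_0+\varsigma),\\
\e\partial_t\theta&=O(|k||u|+|k|z_0+\varsigma),&\e\partial_t\Pi h&=-X+O(\jk z_0+\varsigma).
\end{align*}
Define four forms, each of size $O(|U|^2)$:
\begin{align*}
I_1&=\e\jk^{-2}\Re\langle h,X\rangle,&I_2&=\e\jk^{-2}\Re\big(u\cdot\overline{ik\rho}\big),\\
I_3&=-|k|^2\jk^{-4}\Re\big(u\cdot\overline E\big),&I_4&=-|k|^2\jk^{-6}\Re\big(E\cdot\overline{ik\times B}\big).
\end{align*}
We differentiate them using the four equations above and Maxwell's equations. The constraint $ik\cdot E=\e\rho$ is used twice. In $I_2$ it gives $\e E\cdot\overline{ik\rho}=-\e^2|\rho|^2\le0$. In $I_3$ it turns the singular term $-\e^{-1}ik(\rho+\theta)\cdot\overline E$ into $(\rho+\theta)\bar\rho$. In $I_4$ we use $|k\times B|=|k||B|$. The result is
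\begin{align*}
\tfrac d{dt}I_1+z_1^2&\le Cz_0z+C\varsigma(z_0+z_1),\\
\tfrac d{dt}I_2+z_2^2&\le C(z_0+z_1+\varsigma)z_2+Cz_1^2,\\
\tfrac d{dt}I_3+z_3^2&\le C(z_0+\varsigma)z_3+C(z_1^2+z_2^2+z_1z_4),\\
\tfrac d{dt}I_4+z_4^2&\le C(z_1z_4+z_3^2).
\end{align*}
Thus $\ddt I_j+z_j^2\le C(z_0+\dots+z_{j-1}+\varsigma)z$ for each $j$.

Take $e=|U|^2+\sum_{j=1}^4\eta_jI_j$ with $(\eta_0,\dots,\eta_4)=(1,\eta^8,\eta^{12},\eta^{14},\eta^{15})$. For $i<j$ we have $\eta_j\le(\eta\,\eta_i\eta_4)^{1/2}$, and hence $\eta_jz_iz\le\eta^{1/2}\sum_n\eta_nz_n^2$. For small $\eta$ these terms are absorbed, and Young's inequality handles $\varsigma z$.
\end{proof}

We integrate \eqref{lyap} against the two weights
\[
\omega_0=\sum_{|\alpha|\le N}k^{2\alpha}+|k|^{-2\varrho}\mathbf 1_{|k|\le1},\qquad\omega_2=\sum_{2\le|\alpha|\le N_0}k^{2\alpha}.
\]
Put $\cL_i=\int\omega_ie\,dk$ and $\cY=\int\omega_2z^2dk$. Then $\cL_0\approx\cE_0$, $\cL_2\approx\cX$ and $\int\omega_0z^2dk\approx\cD_0$.

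\subsection{Energy Estimate Without Weight}

\begin{lemma}\label{unw}
We have $\ddt\cL_0+c\cD_0\lesssim\delta\cD$.
\end{lemma}

\begin{proof}
\emph{The polynomial part of $\omega_0$.} The term $\varsigma^2$ contributes at most $C\delta^2\cD$, by \eqref{nlG} and the bound $\|\Pi Z\|_{H^N}\lesssim\|(E,B)\|_{H^N}\|\Pi f\|_{H^N}$. Next,
\[
(\partial^\alpha Z,\partial^\alpha f)=-\tfrac\e2(E\cdot v\,\partial^\alpha f,\partial^\alpha f)+([\partial^\alpha,K\cdot\sD]f,\partial^\alpha f).
\]
The last term is $O(\delta\cD)$ by \eqref{nlK} and \eqref{B1}. For the first, note that $\ell_{\alpha0}\ge a$ and $\jv\lesssim(1+t)^{\vartheta/2}W$. It is therefore bounded by
\[
\|E\|_{L^\infty}\|\partial^\alpha f\|_{L^2_{-a/2}}\|\partial^\alpha f\|_{L^2_{1+a/2}}\lesssim(1+t)^{\vartheta/2}\tau^{-1}\|E\|_{L^\infty}\cD\lesssim\delta\cD.
\]

\emph{The singular part of $\omega_0$.} It is integrable because $\varrho<3/2$. By \eqref{tri} and \eqref{B2},
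\[
\sup_k\big(\varsigma+|\hat Z|_{D'}\big)\lesssim\|f\|_{L^2_xH^1_v}\|f\|_D+\|(E,B)\|\,\|\sD f\|_{L^2_{1+a/2}}\lesssim\delta\sqrt\cD.
\]
So $\varsigma^2$ and $\langle\hat Z,\hat h\rangle$ contribute $O(\delta\cD)$. In $\langle\bP\hat Z,\bP\hat f\rangle$, the terms of \eqref{PZ} that contain $E$ contribute at most $C\|\bP f\|\|E\|\|\Lambda^{-\varrho}f\|\lesssim\delta\cD$.

It remains to treat $u\times B$. Inserting $|\xi|^{\varrho-1}\le|k-\xi|^{\varrho-1}+|k|^{\varrho-1}$ in the convolution integral gives
\[
|\widehat{u\times B}(k)|\lesssim\|\Lambda^{1-\varrho}u\|\big(\|\Lambda^{\varrho-1}B\|+|k|^{\varrho-1}\|B\|\big).
\]
For $0<\zeta<1$, splitting the integral at a radius and optimizing gives
\[
\int|k|^{\zeta-\varrho-\frac32}|\bP\hat f|_{L^2}\,dk\lesssim\|\Lambda^{-\varrho}\bP f\|^{1-\zeta}\|\Lambda^{1-\varrho}\bP f\|^\zeta\lesssim\cE^{\frac{1-\zeta}2}\cD^{\frac\zeta2}.
\]
We use this with $\zeta=\frac32-\varrho$ and with $\zeta=\frac12$. For these two values, respectively,
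\[
\|\Lambda^{\varrho-1}B\|\le\|\Lambda^{-\varrho}B\|^\zeta\|\Lambda^{2-\varrho}B\|^{1-\zeta},\qquad\|B\|\le\|\Lambda^{-1}B\|^\zeta\|\nabla B\|^{1-\zeta},
\]
and each right-hand side is $O(\cE^{\zeta/2}\cD^{(1-\zeta)/2})$. Hence
\[
\int|k|^{-2\varrho}|\widehat{u\times B}|\,|\bP\hat f|_{L^2}\,dk\lesssim\sqrt\cE\,\cD.\qedhere
\]
\end{proof}

\subsection{Weighted Energy Estimate}

\begin{lemma}\label{wei}
For small fixed $\eta>0$, the form $\cL_w=\sum\eta^{|\beta|}\|\tw_\ab g_\ab\|^2$ satisfies
\[
\ddt\cL_w+c\cD_w\lesssim\cD_0+\delta\cD+(1+t)^{-1-\e_0}\cE_0.
\]
\end{lemma}

\begin{proof}
Write $g=g_\ab$, $\tw=\tw_\ab$ and $d_<=\sum_{|\beta'|<|\beta|}d_{\alpha'\beta'}$, the sum being over all $\alpha'$. It suffices to show that
\begin{equation}\label{each}
\ddt\|\tw g\|^2+cd_\ab\lesssim d_<+\cD_0+\delta\cD+\tau^4\cE_0,
\end{equation}
because the terms $d_<$ are absorbed after summation with the factors $\eta^{|\beta|}$.

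Define $\Sigma$ by
\[
\partial_tg+\e^{-1}v\cdot\nabla g+K\cdot\sD g+\e^{-2}Lg=\Sigma,
\]
and take the product with $\tw^2g$. The time derivative of the weight produces the last two terms of $d_\ab$, and the transport term vanishes. Since $\tw$ is radial, $v\times B$ drops out of the force term. H\"older's inequality and \eqref{field} then give
\begin{equation}\label{Eint}
|(K\cdot\sD g,\tw^2g)|\lesssim\|E\|_{L^\infty}\|\jv^{\frac12}\tw g\|^2\lesssim\|E\|_{L^\infty}\|\tw g\|_D^{\frac2{2+a}}\|\jv\tw g\|^{\frac{2(1+a)}{2+a}}\lesssim\delta\cD.
\end{equation}

\emph{Case $|\alpha|<N$.} We use \eqref{coer}. Its error term is $O(\cD_0)$ if $\beta=0$. If $\beta\ne0$, write $g=\sD_ig'$ and interpolate between $H^s_{-3}$ and $H^{-1}_{-3}$. For any $\eta'>0$, this gives $|g|_{L^2_{-3}}\le\eta'|g|_D+C_{\eta'}|g'|_D$. In both cases
\[
\e^{-2}(Lg,\tw^2g)\ge c\e^{-2}\|\tw g\|_D^2-C(d_<+\cD_0).
\]
Let $\mathsf T=v\cdot\nabla+\e K\cdot\sD$. Applying $\sD^\alpha_\beta\bP^\perp$ to the kinetic equation, we find
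\[
\e\Sigma=-\sum_i\beta_i\sD^{\alpha+e_i}_{\beta-e_i}h-\e^{-1}[\sD^\beta,L]\partial^\alpha h-\e[\sD^\alpha_\beta,K\cdot\sD]h+\sD^\alpha_\beta\Gamma(f,f)+\sD^\alpha_\beta[\bP,\mathsf T]f.
\]
We estimate these five terms in the norm $\|\tw\,\cdot\|_{D'}$.
\begin{itemize}
\item The first is $O(\sqrt{d_<})$, because $\tw=\jv^{-a}\tw_{\alpha+e_i,\beta-e_i}$ and $D\subset L^2_{-a/2}$, $L^2_{a/2}\subset D'$.
\item The second is $O(\sqrt{d_<})$ by \eqref{Leib} and \eqref{tri}, with the derivative of $\mu^{1/2}$ placed in $H^1$.
\item The third and fourth are $O(\delta\sqrt\cD)$ by Lemma \ref{nl}.
\item The fifth is $O(\sqrt{\cD_0})$. Indeed, $[\bP,\mathsf T]f$ lies in the range of $\Pi$, and its $H^{N-1}$ norm is at most $C(1+\|(E,B)\|_{H^N})\|\Pi f\|_{H^N}$.
\end{itemize}
Since $|(\Sigma,\tw^2g)|\le\|\tw\e\Sigma\|_{D'}\sqrt{d_\ab}$, we obtain \eqref{each}.

\emph{Case $|\alpha|=N$.} Now $g=\sqrt\e\,\partial^\alpha f$. By \eqref{coer} and \eqref{A2},
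\[
\e^{-2}(Lg,\tw^2g)=\e^{-1}(L\partial^\alpha h,\tw^2\partial^\alpha h+\tw^2\partial^\alpha\bP f)\ge c\e^{-1}\|\tw\partial^\alpha h\|_D^2-C\cD_0.
\]
Moreover,
\[
(\Sigma,\tw^2g)=\big(\e\partial^\alpha E\cdot v\mu^{1/2}+\partial^\alpha\Gamma(f,f)-\e[\partial^\alpha,K\cdot\sD]f,\ \tw^2\partial^\alpha f\big).
\]
The first term is at most $C\tau^2\sqrt{\cE_0\cD_0}\lesssim\tau^4\cE_0+\cD_0$. The other two are $O(\delta\cD)$ by Lemma \ref{nl} and \eqref{B1}.
\end{proof}

\subsection{Time-Decay Estimate}

\begin{lemma}\label{dcy}
For small $\delta$, we have $\ddt\big[(1+t)^p\cL_2\big]\lesssim\cD$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{XY}
\ddt\cL_2+c\cY\lesssim\cD\cX.
\end{equation}
Let $2\le|\alpha|\le N_0$. We shall use $\cX\lesssim\cD$, which follows from \eqref{B2}, and
\begin{equation}\label{EB}
\|(E,B)\|_{L^\infty}^2\lesssim\|\nabla(E,B)\|\|\nabla^2(E,B)\|\lesssim\sqrt{\cD\cX}.
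\end{equation}

\emph{Collisions.} In $\partial^\alpha\Gamma(f,f)$, put the factor of lower order in $L^\infty_xH^1_v$ and the other in $L^2_xD$. If both have order one, use $L^3_x$ and $L^6_x$ instead. The squares of these two norms are $O(\min\{\cE,\cD\})$, by \eqref{B2}, and $O(\cX+\cY)$. Hence $\|\partial^\alpha\Gamma(f,f)\|_{D'}^2\lesssim\cD\cX+\delta^2\cY$.

\emph{Moments of the force.} We claim that
\begin{equation}\label{PiZ}
\|\nabla\Pi Z\|_{H^{N_0-1}}^2\lesssim\cD\cX.
\end{equation}
If a derivative falls on the field, put the field in $L^6$ when there is exactly one such derivative, and in $L^2$ otherwise. This gives $\sqrt\cX$, and the other factor is $O(\sqrt\cD)$ in $L^3\cap L^\infty$. If no derivative falls on the field, use \eqref{EB} and
\[
\|\nabla\Pi f\|_{H^{N_0-1}}^2\lesssim\|\Pi f\|_{H^{N_0}}\|\nabla^2\Pi f\|_{H^{N_0-2}}\lesssim\sqrt{\cD\cX}.
\]
This proves \eqref{PiZ}. Consequently $\int\omega_2\varsigma^2dk\lesssim\cD\cX+\delta^2\cY$, and
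\[
\int\omega_2|\langle\hat Z,\bP\hat f\rangle|\,dk\lesssim\|\nabla\Pi Z\|_{H^{N_0-1}}\|\nabla^3\bP f\|_{H^{N_0-3}}\lesssim\sqrt{\cD\cX\cY}.
\]

\emph{Microscopic part of the force.} Write
\[
\partial^\alpha Z=K\cdot\sD\partial^\alpha h+K\cdot\sD\partial^\alpha\bP f+[\partial^\alpha,K\cdot\sD]f.
\]
The last two terms are $O(\sqrt{\cD\cX})$ in $L^2_xD'$. For the middle one, use $\|(E,B)\|_{L^\infty}^2\lesssim\cD$. For the commutator, distribute the norms as for \eqref{PiZ}. At most $N_0+1=N-1$ derivatives then fall on $f$, so \eqref{B2} applies. Finally, by \eqref{EB} and \eqref{B2},
\[
|(K\cdot\sD\partial^\alpha h,\partial^\alpha h)|\lesssim\|E\|_{L^\infty}\|\partial^\alpha h\|_D\|\partial^\alpha h\|^{\frac12}\|\jv^{2+a}\partial^\alpha h\|^{\frac12}\lesssim\sqrt{\cD\cX\cY}.
\]
Thus $|(\partial^\alpha Z,\partial^\alpha h)|\lesssim\sqrt{\cD\cX\cY}$, and \eqref{XY} follows from \eqref{lyap}.

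For all $R,y>0$ we have $1\le Ry+(Ry)^{1-p}$. Apply this with $y=|k|^4\jk^{-6}$ to $(\bP f,E,B)$, noting that $\omega_2y^{-p}\lesssim\omega_0$. Apply it with $y=\jv^{-a}$ to $h$, and use \eqref{B2}. The result is
\[
\cX\lesssim R\cY+R^{1-p}\cD.
\]
Choosing $R$ to be a small multiple of $1+t$, we get $p(1+t)^{-1}\cL_2\le c\cY+C(1+t)^{-p}\cD$, with $c$ as in \eqref{XY}. Multiply \eqref{XY} by $(1+t)^p$ and use $(1+t)^p\cX\le1$.
\end{proof}

\subsection{Uniform Energy Estimate}

\begin{proposition}\label{main}
There are $\delta>0$ and a quadratic form $\cL\approx\cE+(1+t)^p\cX$ such that, whenever \eqref{ap} holds,
\begin{equation}\label{Lyap}
\ddt\cL+c\cD\le C(1+t)^{-1-\e_0}\cL.
\end{equation}
\end{proposition}

\begin{proof}
Take $\cL=A^2\cL_0+A\cL_w+(1+t)^p\cL_2$ and add Lemmas \ref{unw}--\ref{dcy}. Choose first $A$ large, then $\delta$ small.
\end{proof}

\section{Global Existence}\label{S4}

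\subsection{The Approximation Scheme}
Fix $\e$. We take $V=(Wf,\mathcal PE,B)$ as the unknown, and recover $E=\mathcal PE+\e\nabla\Delta^{-1}\rho$. By the mass balance, \eqref{sys} is equivalent to an equation $\partial_tV=\mathcal N_t(V)$. Write $\cL=(\cM_tV,V)$ with $\cM_t$ symmetric, and let $H_t$ be the Hilbert space with norm $\sqrt\cL$.

Let $\mathcal T_j$ be the Fr\'echet space of real $V$ such that $\hat V$ is supported in $\{1/j\le|k|\le j\}$ and is square integrable with values in $\mathcal S(\R^3_v)\times k^\perp\times k^\perp$. The union of these spaces is dense in $H_t$, and Section \ref{S3} applies to its elements. The next lemma allows us to recover the equation from its $H_t$ products.

\begin{lemma}\label{Riesz}
The operator $\cM_t$ is an automorphism of $\mathcal T_j$. Both $\cM_t$ and its inverse are $C^1$ in $t$.
\end{lemma}

\begin{proof}
The operator acts separately at each frequency. Up to an operator of finite rank with Schwartz kernel, it is the elliptic operator
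\[
M=\sum_{|\beta|\le N}(\sD_\lambda^\beta)^*c_\beta\sD_\lambda^\beta,\qquad\sD_\lambda=\nabla_v-(\tfrac12+2\lambda)v,
\]
acting on the first component. Here $c_\beta\approx\jv^{2l-2m|\beta|}$, and the derivatives of $c_\beta$ grow at most polynomially.

Since $\cL$ is coercive, the Lax--Milgram lemma gives a unique preimage of any Schwartz datum. Its first component $\phi$ satisfies $M\phi\in\mathcal S$. Test this equation with $\chi^2\phi$, where $\chi=\jv^n\langle\eta v\rangle^{-n}$ and $0<\eta<1$. All derivatives of $\chi$ are $O(\chi/\jv)$, uniformly in $\eta$, so
\[
\sum_\beta\big|c_\beta^{1/2}\chi\sD_\lambda^\beta\phi\big|_{L^2}^2\lesssim1+\sum_\beta\big|c_\beta^{1/2}\jv^{-1}\chi\sD_\lambda^\beta\phi\big|_{L^2}^2.
\]
Letting $\eta\to0$ and inducting on $n$, we obtain all polynomial weights. Interior elliptic estimates on unit balls, whose constants grow polynomially, then give $\phi\in\mathcal S$. These bounds are uniform for $1/j\le|k|\le j$ and bounded $t$. The coefficients are smooth in $t$, and the last assertion follows.
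\end{proof}

\subsection{Proof of Global Existence}
\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} Choose independent $e_1,e_2,\ldots\in\bigcup_j\mathcal T_j$ such that, for every $j$, those lying in $\mathcal T_j$ span a dense subspace of it. Let $V_n(t)\in\operatorname{span}(e_1,\dots,e_n)$ solve the ordinary differential equations
\[
\big(\partial_tV_n-\mathcal N_t(V_n),\cM_te_i\big)=0,\qquad i\le n,
\]
where $V_n(0)$ is the $H_0$-orthogonal projection of $V(0)$.

We may replace $e_i$ by $V_n$ in this equation. Hence the derivative of $\cL(V_n)$ is exactly the one computed in Section \ref{S3}. The coefficient in \eqref{Lyap} is integrable, and $\cL(0)\lesssim\cE(0)$. For small $\delta_1$, Gronwall's lemma shows that \eqref{ap} persists. So $V_n$ is global, and
\begin{equation}\label{unif}
\cL(V_n(t))+\int_0^t\cD(V_n)\lesssim\cE(0).
\end{equation}

By \eqref{tri} and \eqref{unif}, $\mathcal N_t(V_n)$ is bounded in $L^2_xD'\times L^2\times L^2$. For each $i$, the functions $(V_n,\cM_te_i)$ with $n\ge i$ are therefore equi-Lipschitz on bounded intervals. Along a subsequence, $V_n(t)\rightharpoonup V(t)$ in $H_t$ for every $t$. By lower semicontinuity and Fatou's lemma, $V$ satisfies \eqref{unif}. This gives \eqref{bound}, and \eqref{dec0} gives \eqref{decay}.

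By Rellich's theorem and the spare weights, $Wf_n(t)$ converges in $L^2_{\rm loc}(\R^3_x;H^1_v)$ and the fields converge locally uniformly. Hence $\mathcal N_t(V_n)\rightharpoonup\mathcal N_t(V)$, and
\[
\int_0^\infty\big\{(V,\partial_t\psi)+(\mathcal N_t(V),\psi)\big\}dt=-(V(0),\psi(0))
\]
for $\psi=\chi(t)\cM_te_i$ with $\chi\in C_c^1([0,\infty))$. By density and Lemma \ref{Riesz}, the same holds for all $\psi\in C^1_c([0,\infty);\mathcal T_j)$ and all $j$. Thus $V$ solves \eqref{sys}.

\emph{Uniqueness.} On a bounded time interval, the term $\|\jv Wg\|^2$ produced by $\partial_tW$ absorbs the force term, as in \eqref{Eint}. Together with \eqref{coer}, this gives
\begin{equation}\label{L2}
\big(\partial_tg+\e^{-1}v\cdot\nabla g+K\cdot\sD g+\e^{-2}Lg,\,W^2g\big)\ge\frac12\ddt\|Wg\|^2+\frac c{\e^2}\|Wg\|_D^2-C'\|Wg\|^2,
\end{equation}
where $C'$ may depend on $\e$ and on the interval.

Let $\bar U$ be another solution with locally bounded energy that equals $U$ at time $t_0$. The function $W\bar f$ is bounded in $H^6_{x,v}$ and Lipschitz in time in $L^2_xD'$, so it is continuous in $L^\infty_xH^1_v$. Thus its norm in this space is $O(\delta_1)$ near $t_0$.

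Apply \eqref{L2} to $g=f-\bar f$. By \eqref{tri}, the collision terms $\e^{-1}\{\Gamma(f,g)+\Gamma(g,\bar f)\}$ are absorbed. The remaining sources, $(E-\bar E)\cdot v\mu^{1/2}$ and $(K-\bar K)\cdot\sD\bar f$, contribute $O(y)$, where $y=\|Wg\|^2+\|(E-\bar E,B-\bar B)\|^2$. Adding Maxwell's equations, we get $y'\lesssim y$. So the solutions agree for a short time after $t_0$, and by continuity for all later times.

\emph{Positivity.} We test against the negative part, as in \cite{AMUXY11}. The function $\Phi=\mu^{1/2}+\e f$ solves
\[
\partial_t\Phi+\e^{-1}v\cdot\nabla\Phi+K\cdot\sD\Phi=\e^{-2}\Gamma(\Phi,\Phi).
\]
Let $g=\max\{-\Phi,0\}$ and $\Phi_+=\Phi+g$. Where $g>0$, both $g$ and $\mu^{1/2}$ are at most $\e|f|$. Hence $g$ and $\nabla_vg$ are dominated by $\e(\jv|f|+|\nabla_vf|)$, and $\|Wg\|_{L^\infty_xH^1_v}\lesssim\delta_1$. We have
\[
\Gamma(\Phi,\Phi)=\Gamma(\Phi_+,\Phi_+)+Lg-\Gamma(\e f+g,g)-\Gamma(g,\e f).
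\]
On the open set $\{\Phi<0\}$, only the gain part of $\Gamma(\Phi_+,\Phi_+)$ survives, so this term is nonnegative there. Multiply the equation by $-W^2g$ and use \eqref{L2} and \eqref{tri}. We obtain $\ddt\|Wg\|^2\le2C'\|Wg\|^2$. Since $g(0)=0$, it follows that $F\ge0$.
\end{proof}

\section{Limit to the Incompressible NSFM System}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
The usual $H^N$ estimate for \eqref{NSFM} reads $\ddt\|U\|_{H^N}^2\lesssim\|U\|_{H^N}^3$. Friedrichs' method therefore gives a solution in $C_tH^{N-1}\cap L^\infty_tH^N$, on an interval whose length depends only on $\|U(0)\|_{H^N}$. Let $U=(f,E,B)$ be any solution in this class on $[0,T]$. We show that $U^\e\to U$ in $C([0,T];L^2)$. Constants may now depend on $T$ and $U$.

\emph{The corrector.} The constraints give $v\cdot\nabla f=(\mathcal A:\nabla u+\mathcal B\cdot\nabla\theta)\mu^{1/2}$. Differentiating $Q(M,M)=0$ twice along a family of Maxwellians $M$ gives $\Gamma(f,f)=\frac12L(\mu^{-1/2}f^2)$. Put
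\[
f_1=\tfrac12\bP^\perp(\mu^{-1/2}f^2)-\widehat{\mathcal A}:\nabla u-\widehat{\mathcal B}\cdot\nabla\theta+\big\{\pi+\tfrac13|u|^2+(\kappa\nabla\theta-u\theta)\cdot v\big\}\mu^{1/2}.
\]
By Gaussian integration and the rotation invariance of $L$,
\[
\langle f_1,\mathcal A\mu^{1/2}\rangle=u\otimes u-\tfrac13|u|^2\mathbb I-\nu(\nabla u+\nabla u^{\mathsf T}),\qquad\langle f_1,\mathcal B\mu^{1/2}\rangle=\tfrac52(u\theta-\kappa\nabla\theta).
\]
Hence
\begin{equation}\label{corr}
Lf_1=\Gamma(f,f)-v\cdot\nabla f,\qquad\bP(\partial_tf+v\cdot\nabla f_1)=(E+u\times B)\cdot v\mu^{1/2}.
\end{equation}
The second identity follows from \eqref{NSFM} on testing with $\mu^{1/2}$, $v\mu^{1/2}$ and $(|v|^2-5)\mu^{1/2}$.

The $x$-dependent coefficients of $f_1$, and their first derivatives in $t$ and $x$, are bounded in $L^2_x$. For $\pi=\Delta^{-1}\nabla\cdot(u\times B-u\cdot\nabla u)$, this holds because the products and their time derivatives lie in $L^{6/5}\cap L^2$. Given $\eta>0$, let $f_1^\eta$ be obtained from $f_1$ by replacing $\widehat{\mathcal A}$ and $\widehat{\mathcal B}$ with Schwartz functions at distance at most $\eta$ in $D$.

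\emph{The error.} By \eqref{corr}, the function $r=f^\e-f-\e f_1^\eta$ satisfies
\begin{gather*}
\partial_tr+\e^{-1}v\cdot\nabla r+\e^{-2}Lr=(E^\e-E)\cdot v\mu^{1/2}+\e^{-1}R_1+R_2,\\
R_1=\Gamma(f^\e,f^\e)-\Gamma(f,f)+L(f_1-f_1^\eta),\\
R_2=E\cdot v\mu^{1/2}-Z^\e-\partial_tf-v\cdot\nabla f_1^\eta-\e\partial_tf_1^\eta.
\end{gather*}
Let $y=\|(r,E^\e-E,B^\e-B)\|^2$. We have $\bP R_1=0$. By \eqref{tri} and the uniform bound on $f^\e$ in $L^\infty_xH^1_v$,
\[
\|R_1\|_{D'}\lesssim\|f^\e-f\|_D+\eta\lesssim\sqrt y+\|h^\e\|_D+\eta+C_\eta\e.
\]
Also $\|R_2\|_{D'}\le C_\eta$. By \eqref{PZ} and \eqref{corr},
\[
\|\bP R_2\|\lesssim\|u^\e\times B^\e-u\times B\|+\eta+C_\eta\e\lesssim\sqrt y+\eta+C_\eta\e.
\]
Take the product with $r$, absorb $\e^{-1}\|\bP^\perp r\|_D$ by \eqref{A2}, and add the difference of the two Maxwell systems. This gives
\[
y'\le C\big(y+\eta^2+\|h^\e\|_D^2\big)+C_\eta\e^2,
\]
with $C$ independent of $\eta$. Now $y(0)\to0$, and $\int_0^\infty\|h^\e\|_D^2\lesssim\e^2$ by \eqref{bound}. By Gronwall's lemma,
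\[
\limsup_{\e\to0}\sup_{[0,T]}\|U^\e-U\|^2\le C\eta^2.
\]
Since $\eta$ is arbitrary, the convergence follows.

\emph{Conclusion.} Being the limit of $U^\e$, the solution $U$ is unique. It inherits from \eqref{bound} the bound $\|U(t)\|_{H^N}\lesssim\delta_1$, uniformly in $T$, so it is global. It also inherits $\|U(t)\|^2\lesssim(1+t)^{-\varrho/2}$ from \eqref{decay}. The $L^2$ convergence is therefore uniform in $t\ge0$. The uniform $H^N$ bound yields the weak-$*$ convergence and, by interpolation, the convergence in $H^{N-1}$.
\end{proof}

\appendix
\section{Some Auxiliary Lemmas}\label{app}

Let $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. The first lemma collects the published results used above.

\begin{lemma}
Assume \eqref{range} and let $\ell\ge0$. With $G=\jv^\ell g$,
\begin{gather}
|g|_{L^2_{-a/2}}+|g|_{H^s_{-a/2-s}}\lesssim|g|_D\lesssim|g|_{H^s_{-a/2}},\label{A1}\\
|\bP^\perp g|_D^2\lesssim\langle Lg,g\rangle,\qquad|Lg|_{D'}\lesssim|g|_D,\label{A2}\\
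\begin{split}
|\jv^\ell\Gamma(f,g)|_{D'}\lesssim{}&|f|_{L^2_{-a/2}}|G|_D+|f|_D|G|_{L^2_{-a/2}}\\
&+\min\big\{|f|_{L^2}|G|_{L^2_{-a/2}},\ |f|_{L^2_{-a/2}}|G|_{L^2}\big\},
\end{split}\label{A3}\\
\langle Lg,\jv^{2\ell}g\rangle\ge c|G|_D^2-C|g|_{L^2(|v|\le C)}^2,\label{A4}\\
|g|_D^2\approx|g|_{L^2_{-a/2}}^2+\iint_{d\le1}(\jv\langle v'\rangle)^{\frac{1-a}2}\frac{|g(v')-g(v)|^2}{d(v,v')^{3+2s}}\,dv\,dv'.\label{AGS}
\end{gather}
\end{lemma}

Here \eqref{A1} and \eqref{A2} are Proposition 2.2 and Theorem 1.1 of \cite{AMUXY}. The bound \eqref{A3} is the sum of the trilinear estimate \cite[Theorem 1.2]{AMUXY} and the commutator estimate \cite[Proposition 3.13]{AMUXY}. The right-hand side of \eqref{AGS} is the square of the norm of \cite{GS}. By the upper and lower bounds for $L$ in \cite{AMUXY} and \cite{GS}, both sides are equivalent to $\langle Lg,g\rangle+|g|_{L^2_{-a/2}}^2$. For \eqref{A4}, see \cite[Lemma 2.6]{GS}.

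We also use the standard interpolation inequality (see, e.g., \cite[Lemma 4.15]{CHJ})
\begin{equation}\label{A5}
|g|_{H^r_\ell}\lesssim|g|_{H^{r_0}_{\ell_0}}^{1-\zeta}|g|_{H^{r_1}_{\ell_1}}^\zeta,\qquad(r,\ell)=(1-\zeta)(r_0,\ell_0)+\zeta(r_1,\ell_1),\quad0\le\zeta\le1,
\end{equation}
valid for all real indices. With \eqref{A1} and duality, it gives
\begin{equation}\label{A6}
D\subset L^2_{-a/2}\cap H^{s_0}_{-a/2-s_0},\qquad L^2_{a/2}+H^{-s_0}_{a/2+s_0}\subset D'.
\end{equation}

\begin{lemma}\label{mult}
For $X=D$ or $D'$, we have $|\chi g|_X\lesssim|\chi|_{W^{1,\infty}}|g|_X$. Moreover, $|g(r\,\cdot)|_X\approx|g|_X$ uniformly for $1\le r\le\sqrt2$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $D$, and we use \eqref{AGS}. For $R\le2$, the set $\{v':d(v,v')\le R\}$ has measure $O(R^3/\jv)$, and $\langle v'\rangle\approx\jv$ on it. Hence $\int_{d\le1}d^{-1-2s}dv'\lesssim\jv^{-1}$. Since $|\chi(v')-\chi(v)|\le|\nabla\chi|_{L^\infty}d(v,v')$, the first claim follows.

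The same volume bound shows that the region $1<d\le2$ would add only $O(|g|_{L^2_{-a/2}}^2)$ to \eqref{AGS}. The second claim then follows from $d(v,v')\le d(rv,rv')\le2d(v,v')$.
\end{proof}

\end{document}
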